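\documentclass[11pt,a4paper]{article}
\pdfoutput=1
\usepackage{jheppub}
\newcommand{\N}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\title{\boldmath Logarithmic Corrections to Black Hole Entropy with Running Scalars in $\N\geq 2$ Supergravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{We compute the heat kernel coefficient $a_4$ of ungauged 4D $\N\geq2$ supergravity on stationary solutions with arbitrary gauge fields and running scalars. For $\N=2$ the result holds for every prepotential, with hyper scalars held constant. It is the Euler density plus an explicit quartic polynomial in the vector multiplet fields. The logarithmic correction to the entropy is therefore universal for all black holes of a theory if and only if the theory has no vector multiplets. The quartic term vanishes on supersymmetric $\N=2$ saddles, and we integrate it in closed form for a rotating family that contains both Kerr-Newman and Kerr-Sen.}

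\begin{document}
\maketitle
\flushbottom

\section{Introduction}
\label{sec:intro}

The coefficient of $\log A_H$ in black hole entropy is fixed by loops of massless fields, and any microscopic theory must reproduce it~\cite{BGMS,Sen11,Sen12}. A generic charged black hole in supergravity sources the scalars, which then vary between the horizon and infinity. To our knowledge the logarithmic correction has been computed only for special solutions where they stay constant. Our aim is to remove this restriction.

Charles and Larsen~\cite{CL} embedded solutions of Einstein-Maxwell theory in $\N\geq2$ SUGRA by identifying the Maxwell field with the graviphoton. They found that the relevant heat kernel coefficient is proportional to the Euler density,
\begin{equation}
\label{eq:CL}
(4\pi)^2a_4(x)=-aE_4~,\qquad a=\frac{1}{24}\big(-11+11(\N-2)+n_V-n_H\big)~,
\end{equation}
where $n_V,n_H$ count $\N=2$ vector and hyper multiplets. There is no term $c\,W_{\mu\nu\rho\sigma}W^{\mu\nu\rho\sigma}$, so the correction is independent of the black hole parameters. This was later traced to the structure of supersymmetric invariants~\cite{CLM}. Castro, Godet, Larsen and Zeng~\cite{CGLZ} studied a second embedding, the Kaluza-Klein black hole with constant dilaton. They found $c=0$ for $\N=6,8$, but $c\neq0$ for $\N=4$ and for one family of $\N=2$ prepotentials. More recent computations in dilaton and STU models also use Kerr-Newman backgrounds~\cite{KP,KPB}.

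Our main result is that on any stationary solution, with constant hyper scalars if $\N=2$,
\begin{equation}
\label{eq:main}
(4\pi)^2a_4(x)=-aE_4+\cO_H+\cO_Z+\nabla_\mu J^\mu~.
\end{equation}
The terms $\cO_H$ and $\cO_Z$, given in (\ref{eq:OH}) and (\ref{eq:OZ}), are quartic in the field strengths and scalar gradients of the vector multiplets. Their coefficients are tensors $H$ and $Z$ on moduli space, which we compute for every $\N\geq2$. For $\N=2$ they are built from the tensor $C_{ijk}$ of special geometry and its contraction $L_i^j=C_{ipq}\bar C^{jpq}$:
\begin{equation}
\label{eq:H2}
\begin{aligned}
H_{ij}^{kl}&=\frac{20+2n_V+n_H}{3}\,\delta_{(i}^k\delta_{j)}^l-2\delta_{(i}^{(k}L_{j)}^{l)}-C_{ijm}\bar C^{klm}+\frac12C_{ijm}L^m_p\bar C^{klp}\\
&\quad+C_{imp}\bar C^{kpq}C_{jqr}\bar C^{lrm}+\frac12\nabla_iC_{jpq}\bar\nabla^k\bar C^{lpq}~,\\
Z_{ij|kl}&=C_{ijm}\nabla_kL_l^m+C_{klm}\nabla_iL_j^m~.
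\end{aligned}
\end{equation}

This settles how far universality extends. In a theory without vector multiplets it holds for every black hole. In a theory with at least one it fails for some black holes, whatever the prepotential and the asymptotic moduli, because the trace of $H$ is strictly positive. The formula contains the results of~\cite{CL} and~\cite{CGLZ} as special cases, and extends the latter to all cubic prepotentials.

We do not diagonalize the fluctuations around the black hole. Since $a_4(x)$ is local, its coefficients can be measured on any convenient solutions, and we use plane waves in flat space. The tools are standard: supersymmetric Ward identities for counterterms~\cite{EFK}, and unitarity cuts for one-loop divergences~\cite{DN,AHCK,BHRSW,AHHLR}. Parts of the flat space answer are also known. The one-loop finiteness of pure supergravity and the divergences caused by matter date from the 1970s~\cite{GNV,DK,vN}. The $\N=4$ divergence was found in~\cite{Fischler,FT,BDD}, and $\N=2$ divergences were computed by the double copy for homogeneous moduli spaces~\cite{CCGR,CGJR,BSC}. What is new here is (\ref{eq:H2}) for arbitrary special geometry, the complete nonlinear expression (\ref{eq:main}), and its consequences for black holes.

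The plan is the following. In~\S\ref{sec:background} we show that $a_4(x)$ is determined by four-point amplitudes of vector multiplets. In~\S\ref{sec:loop} we compute the divergences of these amplitudes. In~\S\ref{sec:discussion} we collect the results and apply them to black holes. Appendix~\ref{app} evaluates the angular integrals.

\section{The Background and its Heat Kernel}
\label{sec:background}

This section specifies the theories and backgrounds. We then restrict the form of $a_4(x)$, first with the field equations and then with supersymmetry.

\subsection{$\N\geq2$ SUGRA: Notation}

We consider ungauged two-derivative SUGRA with $8\pi G=1$ and mostly plus signature. The gravity multiplet couples to $n$ vector multiplets of $\N$-extended supersymmetry, so $n=n_V$ for $\N=2$ and $n=0$ for $\N\geq5$. The background is any stationary bosonic solution. For $\N=2$ the hyper multiplets fluctuate but their background scalars are constant, which is consistent because the other fields do not source them.

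A vector multiplet contains an anti-self-dual field strength $F^i_{\mu\nu}$, a moduli-dependent combination of the gauge fields that is orthogonal to the graviphotons. It also contains complex scalars $z^{iA}$ with gradients $P^{iA}_\mu$. The label $A$ takes three values for $\N=3,4$ and is absent for $\N=2$. The index $i=1,\ldots,n$ refers to a unitary frame (a real one for $\N=4$) and is lowered by complex conjugation. We define
\begin{equation}
(\tau^i_k)_{\mu\nu}=2F^i_{\mu\rho}\bar F_{k\nu}{}^{\rho}~,\qquad
(\sigma^i_k)_{\mu\nu}=P^{iA}_{\mu}\bar P_{kA\nu}+P^{iA}_{\nu}\bar P_{kA\mu}~.
\end{equation}
The normalization is canonical: the stress tensor of these vectors is $\tau^i_i$ and the scalar Lagrangian is $-P^{iA}\cdot\bar P_{iA}$. A dot contracts all spacetime indices.

For $\N=2$ the prepotential enters through the symmetric tensor $C_{ijk}$~\cite{FVP}. It is covariantly holomorphic and $\nabla_iC_{jkl}$ is totally symmetric. It determines the curvature of moduli space and the scalar field equation,
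\begin{equation}
\label{eq:scalareom}
R_{ij}^{kl}=\delta_i^k\delta_j^l+\delta_i^l\delta_j^k-C_{ijm}\bar C^{klm}~,\qquad
D^\mu\bar P_{i\mu}=\frac12C_{ijk}F^j\cdot F^k+\ldots~.
\end{equation}
The omitted term is $\bar F_i$ times the graviphoton. The second equation fixes our convention for the phase of $F^i$.

\subsection{The Heat Kernel: Using the Field Equations}
\label{sec:reduction}

In this subsection $P$ and $F$ denote the gradient of any scalar and the chiral part of any field strength, including those in the gravity multiplet. Assign weight one to $P$, $F$ and $D_\mu$, and weight two to the curvature. In background covariant gauges like those of~\cite{CL} the fluctuation operators are of Laplace type, after squaring for fermions. The coefficient $a_4(x)$ is then a covariant polynomial of weight four, with coefficients that depend on the scalars~\cite{Vassilevich}.

The field equations, Bianchi identities and derivative commutators replace the Ricci tensor, divergences and curls by terms with more factors. We are left with $P$, $F$, the Weyl tensor $W$, and their derivatives symmetrized in all dotted and all undotted spinor indices. None of these is a Lorentz scalar by itself. The scalars of weight four with two or three factors are, up to conjugation,
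\begin{equation}
\label{eq:list}
WW~,\quad WFF~,\quad DP\,DP~,\quad DF\,DF~,\quad DP\,F\bar F~,\quad DP\,PP~,\quad DF\,FP~.
\end{equation}

The last five are total derivatives up to terms with more factors, a relation we denote by $\simeq$. For $DP\,DP$ and $DF\,DF$ this follows from $\Box P\simeq\Box F\simeq0$. For $DP\,F\bar F$ it follows from $D^\mu(F_{\mu\rho}\bar F_\nu{}^\rho)\simeq0$. For the other two, with arbitrary species $1,2,3$,
\begin{equation}
\begin{aligned}
2P_2^\mu P_3^\nu D_\mu P_{1\nu}&\simeq D_\mu\big(P_2^\mu\,P_1\cdot P_3+P_3^\mu\,P_1\cdot P_2-P_1^\mu\,P_2\cdot P_3\big)~,\\
P^{\gamma\dot\alpha}F_2^{\alpha\beta}D_{\alpha\dot\alpha}F_{1\beta\gamma}&\simeq D_{\alpha\dot\alpha}\big(P^{\gamma\dot\alpha}F_2^{\alpha\beta}F_{1\beta\gamma}\big)~.
\end{aligned}
\end{equation}
A derivative acting on a coefficient function adds a factor of $P$. Each step therefore raises the number of factors, and the process ends at terms quartic in $P$ and $F$.

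The coefficient of $WW$ can be read off on Ricci-flat backgrounds with $P=F=0$. There the fluctuations are free massless fields for all values of the moduli, so the coefficient is a constant~\cite{CD}. These backgrounds are covered by (\ref{eq:CL}), so the constant is $-a$. By the Einstein equation $W^2-E_4$ is quartic in $P$ and $F$. Thus
\begin{equation}
\label{eq:reduced}
(4\pi)^2a_4(x)=-aE_4+(WFF\text{ terms})+\cO+\nabla_\mu J^\mu~,
\end{equation}
where $\cO$ is quartic in $P,F$ and $J^\mu$ is a gauge invariant local current of weight three.

\subsection{The Heat Kernel: Using Supersymmetry}
\label{sec:susy}

Every point in moduli space defines a Minkowski vacuum. The integral of $a_4(x)$ is the logarithmic divergence of the on-shell effective action. Its matrix elements in each vacuum are therefore the ultraviolet divergences of one-loop amplitudes, and they obey the supersymmetric Ward identities. Total derivatives, including $E_4$, do not contribute to them.

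We recall the solution of these identities~\cite{EFK,EHP}, with all particles incoming. A multiplet is generated from its \emph{top state}, of highest helicity, by $\N$ lowering operators, so a state is labelled by a set of supersymmetry indices. The gravity multiplet $G^+$ has top helicity $2$ and a vector multiplet $V^+$ has top helicity $1$. Their conjugates are $G^-$ and $V^-$. For fixed multiplets the amplitudes have the following form.
\begin{itemize}
\item At four points each index must appear on exactly two legs $r,r'$, and it contributes a factor $\langle rr'\rangle$. These factors multiply one function common to all components.
\item At three points with positive total helicity each index must appear on exactly one leg. It contributes the square bracket of the other two legs, again multiplying a common function.
\end{itemize}

A term $WFF$ gives a three-point amplitude with helicities $(2,1,1)$, or its conjugate. A photon of positive helicity carries zero or two indices, so this requires $\N=2$ or $\N=4$. In both cases we can move all indices to one leg and obtain helicities $(2,2,0)$. That amplitude is the derivative of the coefficient of $WW$ with respect to a scalar, which is zero. Hence there are no $WFF$ terms.

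The divergence of a bosonic four-point amplitude is now just the vertex $\cO$, so it vanishes if one leg is a graviton. Suppose instead that leg 1 is another boson in $G^+$. It carries at least two indices, each shared with one other leg. One of the legs $2,3,4$ carries neither of the two, and we move both there. The new component again has four bosons and is a nonzero multiple of the old one. Repeating this step turns leg 1 into a graviton, so the original amplitude vanishes. The case of $G^-$ follows by conjugation.

Finally we must check that the amplitudes determine $\cO$. For given species, the possible terms and their on-shell vertices are, up to conjugation,
\begin{equation}
\begin{gathered}
F^4:~[12]^2[34]^2,~[13]^2[24]^2,~[14]^2[23]^2~;\qquad F^2\bar F^2:~[12]^2\langle34\rangle^2~;\\
F^2P^2:~[12]^2s,~[12]^2(t-u)~;\qquad F\bar FP^2:~\langle2|p_3|1]^2~;\qquad P^4:~s^2,~t^2,~u^2~.
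\end{gathered}
\end{equation}
These are linearly independent. The only other term is $\varepsilon^{\mu\nu\rho\sigma}P_{1\mu}P_{2\nu}P_{3\rho}P_{4\sigma}$. It is invisible at four points, but it vanishes identically when the scalars are independent of time. This is the only place where (\ref{eq:main}) uses stationarity.

We conclude that on our backgrounds $\cO$ contains only vector multiplet fields. Its coefficients at each point of moduli space are fixed by their four-point divergences in that vacuum. In particular $\cO=0$ when $n=0$.

\section{The One-Loop Divergence}
\label{sec:loop}

We now compute $\cO$ for $\N=2,3,4$. After describing the method and the tree amplitudes, we treat $\N=4$ and $\N=3$ as simple examples and then turn to $\N=2$.

\subsection{General Method}

A one-loop four-point amplitude is a sum of scalar box, triangle and bubble integrals and a finite rational term. Only the bubbles diverge in the ultraviolet. Bubbles on external legs do not contribute, since they would multiply the tree amplitude by a dimensionless coupling and there is none~\cite{DN,BHRSW}.

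With a length cutoff $\epsilon$, the $s$-channel bubble is $-(4\pi)^{-2}b_s\log(-s\epsilon^2)$, while the divergent effective Lagrangian is $-\frac12a_4(x)\log\epsilon^2$. The vertex of $\cO$, regarded as a term in the Lagrangian, is therefore
\begin{equation}
\label{eq:match}
\cM[\cO]=2(b_s+b_t+b_u)~.
\end{equation}
Unitarity gives each coefficient in terms of tree amplitudes~\cite{AHCK,BHRSW}:
\begin{equation}
\label{eq:cut}
b=\sum_X\av{\cM({\rm in}\to X)\,\cM({\rm out}\to X)^*}~.
\end{equation}
The sum is over two-particle states, with a factor $\frac12$ for identical particles. The bracket is the average over their direction in the center of mass frame, omitting the cuts of scalar triangles and boxes.

We take both incoming particles to be top states. This state is annihilated by all $2\N$ helicity-raising supercharges, so any state it scatters into is too. For two non-collinear momenta these supercharges span the raising operators of each particle separately. Hence \emph{only pairs of top states cross the cut}.

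Represent the incoming, outgoing and intermediate directions by unit spinors $\xi_1,\xi_2,\xi$. We choose phases so that $w\equiv\xi_1^\dagger\xi_2=\cos\frac\theta2$, where $\theta$ is the scattering angle. For $r=1,2$ define
\begin{equation}
\alpha_r=\xi_r^\dagger\xi~,\qquad\beta_r=\xi_r^T\varepsilon\,\xi~,\qquad x_r=|\beta_r|^2~,\qquad v_r=|\alpha_r|^2=1-x_r~.
\end{equation}
By rotational invariance, a tree amplitude between states with helicity differences $\lambda$ and $\lambda'$ is $\alpha^{\lambda'+\lambda}\beta^{\lambda'-\lambda}$ times a function of $x$. The cuts thus involve
\begin{equation}
\label{eq:AB}
A=\alpha_1\bar\alpha_2~,\qquad B=\beta_1\bar\beta_2~,\qquad A+\bar B=w~,
\end{equation}
where the last relation expresses completeness of the basis $\xi,\varepsilon\bar\xi$. All the averages we need are derived in appendix~\ref{app}:
\begin{equation}
\label{eq:averages}
\begin{gathered}
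\av{A^k}=\frac{w^k}{k+1}~,\quad\av{\frac{A}{x_1}}=-w~,\quad\av{\frac{A^2}{x_1}}=-\frac{3w^2}{2}~,\quad\av{\frac{A^2}{v_1}}=\frac{w^2}{2}~,\\
\av{\frac{A}{x_1x_2}}=0~,\quad\av{\frac{A^2}{x_1x_2}}=\av{\frac{A^2}{v_1v_2}}=-\av{\frac{A^2}{x_1v_2}}=1~,\\
I_k\equiv\av{\frac{A^{k+2}B^2}{x_1v_1x_2v_2}}:\qquad I_0=1~,\quad I_1=\frac w2~,\quad I_2=1-\frac{2w^2}{3}~.
\end{gathered}
\end{equation}

\subsection{Tree Amplitudes}

To list the intermediate states, let $y$ be the mean helicity of a multiplet. It is $\pm(2-\N/4)$ for $G^\pm$, $\pm(1-\N/4)$ for $V^\pm$, and $0$ for the two halves $\Phi,\bar\Phi$ of a hyper multiplet. For $\N=4$ we have $V^+=V^-\equiv V$.

A three-point amplitude with two derivatives has total helicity $\pm2$, which means $\sum y=\pm(2-\N/4)$. The only solutions are the gravitational coupling of each multiplet and, for $\N=2$, the coupling $C_{ijk}$ of three $V^+$ and its conjugate. The residue at a pole of a four-point amplitude has the required $2\N$ indices only if it joins one vertex of each sign. So amplitudes with poles conserve $y$.

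An amplitude without poles is a polynomial of dimension two in the spinors. In every component the absolute values of the helicities must then sum to at most two. Apply this to the components with two top states and two lowest states. Among amplitudes with two vector multiplets, it leaves only that of four $V^+$ for $\N=2$ and its conjugate.

All other trees are fixed by their poles. We can therefore obtain them from the familiar amplitudes of photons coupled to gravity and scalars:
\begin{equation}
\label{eq:seeds}
\begin{gathered}
\cM(\gamma_i^+\gamma_j^+\to\gamma_k^+\gamma_l^+)=-s^2\left(\frac{\delta_i^k\delta_j^l}{t}+\frac{\delta_i^l\delta_j^k}{u}+\frac{K_{ij}^{kl}}{s}\right)~,\\
|\cM(\gamma^+\gamma^-\to g^+g^-)|=\frac{u^2}{s}~,\qquad|\cM(\gamma^+\gamma^-\to\phi\bar\phi)|=\frac{tu}{s}~.
\end{gathered}
\end{equation}
Here $g$ is the graviton and $\phi$ is a hyper scalar. The tensor $K$ describes scalar exchange. It equals $C_{ijm}\bar C^{klm}$ for $\N=2$ by (\ref{eq:scalareom}), and it vanishes for $\N=3$. For $\N=4$ the axion-dilaton is exchanged, and permutation symmetry of the four multiplets gives $K_{ij}^{kl}=\delta_{ij}\delta^{kl}$.

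The Ward identities convert (\ref{eq:seeds}) to the amplitudes for top states in table~\ref{tab:trees}. For example, passing to top states multiplies the graviton amplitude $sv^2$ by $v^{-\N/2}$ and the scalar amplitude $sxv$ by $(xv)^{-1/2}$. In the channel $V^+V^-$ we use the matrices
\begin{equation}
\mathbf 1=\delta_i^l\delta_j^k~,\qquad\Pi=\delta_i^k\delta_j^l~,\qquad U=K_{ij}^{kl}~,
\end{equation}
which multiply as $(XY)_{ij}^{kl}=X_{ip}^{km}Y_{mj}^{pl}$.

\begin{table}[t]
\centering
\def\arraystretch{1.4}
\begin{tabular}{|c|c|c|}
\hline
\textbf{Process} & $\N$ & $\cM/(\text{energy})^2$\\ \hline
$V^+_iV^+_j\to V^+_kV^+_l$ & $2,3,4$ & $\delta_i^k\delta_j^l/x+\delta_i^l\delta_j^k/v-K_{ij}^{kl}$\\
$V^+_iV^+_j\to G^+V^-_m$ & $2$ & $C_{ijm}\,\alpha^2\beta^2/(xv)$\\
$V^+_iV^+_j\to V^-_kV^-_l$ & $2$ & $\nabla_iC_{jkl}$\\ \hline
$V^+_iV^-_k\to V^+_lV^-_j$ & $2,3$ & $\alpha^{4-\N}\,(\mathbf 1/x+U/v-\Pi)$\\
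$V^+_iV^-_k\to G^+G^-$ & $2,3,4$ & $\delta_i^k\,\alpha^{6-\N}\beta^2/(xv)$\\
$V^+_iV^-_k\to\Phi\bar\Phi$ & $2$ & $\delta_i^k\,\alpha\bar\beta$\\ \hline
\end{tabular}
\caption{All tree amplitudes of top states with incoming $V^+V^+$ or $V^+V^-$. Constant phases of the inelastic amplitudes are omitted.}
\label{tab:trees}
\end{table}

Two entries need comment. In the second row two photons produce a graviton and a scalar. This is the same process as the fifth row for $\N=4$, with the photon-photon-scalar coupling $\delta_{ij}$ replaced by $C_{ijm}$.

The third row is the contact amplitude. To find it, send in waves of $z^i$ and $F^i$ but not of their conjugates. In normal coordinates, every quadratic source for $z^i$, $F^i$, the metric or the graviphoton contains a field that has not been excited. These fields are therefore uncorrected at second order, and the cubic source in (\ref{eq:scalareom}) is the Taylor term $\frac12z^l\nabla_lC_{ijk}F^j\cdot F^k$. It corresponds to the all-incoming amplitude
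\begin{equation}
\label{eq:contact}
\cM(F^i,F^j,z^k,z^l)=-\nabla_iC_{jkl}\,F_1\cdot F_2~,
\end{equation}
where $F_1,F_2$ are the field strengths of the two photon waves and $|F_1\cdot F_2|=|s|$.

\subsection{Simple Examples: $\N=4$ and $\N=3$}

For the amplitude $V_i^+V_j^+\to V_k^+V_l^+$ we write each bubble coefficient of the four-photon component as $s^2$ times $h_s$, $h_t$ or $h_u$, and define
\begin{equation}
H_{ij}^{kl}=h_s+h_t+h_u~.
\end{equation}
In the $t$-channel the incoming pair is $V_i^+V_k^-$ and $w^2=-s/t$. For top states the kinematic factor $s^2$ is then replaced by $t^2w^{4-\N}$, just as in the tree amplitude. The $u$-channel follows from $k\leftrightarrow l$ and $t\leftrightarrow u$.

For $\N=4$ the intermediate states are $VV$ and $G^+G^-$. In the square of the first row of table~\ref{tab:trees} every term with a pole is a scalar triangle or box, so only $K^2$ survives:
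\begin{equation}
h_s=\frac12K_{ij}^{pq}K_{pq}^{kl}+I_0\,\delta_{ij}\delta^{kl}=\frac{n+2}{2}\,\delta_{ij}\delta^{kl}~.
\end{equation}
The other channels are permutations of this one. We obtain
\begin{equation}
\label{eq:H4}
H_{ij}^{kl}=\frac{n+2}{2}\big(\delta_{ij}\delta^{kl}+\delta_i^k\delta_j^l+\delta_i^l\delta_j^k\big)~,\qquad\N=4~,
\end{equation}
with the known factor $n+2$~\cite{Fischler,FT,BDD}.

For $\N=3$ we have $K=0$, so $h_s=0$. In the $t$-channel the states $V^+V^-$ and $G^+G^-$ give, with $\Pi^2=n\Pi$,
\begin{equation}
w\,h_t=\av{A\Big(\frac{\mathbf 1}{x_1}-\Pi\Big)\Big(\frac{\mathbf 1}{x_2}-\Pi\Big)}+I_1\Pi=w\Big(\frac n2+2+\frac12\Big)\Pi~.
\end{equation}
Therefore
\begin{equation}
\label{eq:H3}
H_{ij}^{kl}=\frac{n+5}{2}\big(\delta_i^k\delta_j^l+\delta_i^l\delta_j^k\big)~,\qquad\N=3~.
\end{equation}

\subsection{$\N=2$ SUGRA with a General Prepotential}

The $s$-channel receives one contribution from each of the first three rows of table~\ref{tab:trees}:
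\begin{equation}
\label{eq:hs}
h_s=\frac12C_{ijm}L_p^m\bar C^{klp}+I_0\,C_{ijm}\bar C^{klm}+\frac12\nabla_iC_{jpq}\bar\nabla^k\bar C^{lpq}~.
\end{equation}
The last three rows contribute to $w^2h_t$:
\begin{equation}
\begin{aligned}
V^+V^-:&\quad\av{A^2\Big(\frac{\mathbf 1}{x_1}+\frac{U}{v_1}-\Pi\Big)\Big(\frac{\mathbf 1}{x_2}+\frac{U}{v_2}-\Pi\Big)}\\
&\qquad=w^2\Big[\Big(\frac{n_V}{3}+3\Big)\Pi-\frac12(\Pi U+U\Pi)\Big]+(\mathbf 1-U)^2~,\\
G^+G^-:&\quad I_2\,\Pi=\Big(1-\frac23w^2\Big)\Pi~,\\
\Phi\bar\Phi:&\quad n_H\av{A(w-A)}\Pi=\frac{n_H}{6}w^2\,\Pi~.
\end{aligned}
\end{equation}
Using $\Pi U+U\Pi=\delta_i^kL_j^l+L_i^k\delta_j^l$, their sum gives
\begin{equation}
\label{eq:ht}
h_t=\frac{14+2n_V+n_H}{6}\,\delta_i^k\delta_j^l-\frac12\big(\delta_i^kL_j^l+L_i^k\delta_j^l\big)-\frac ts\big(\mathbf 1+\Pi-2U+U^2\big)~.
\end{equation}

The last term is nonlocal. However, $\mathbf 1+\Pi$, $U$ and $U^2=C_{imp}\bar C^{kpq}C_{jqr}\bar C^{lrm}$ are each symmetric in $k,l$. The same bracket therefore appears in $h_u$, and the two prefactors add up to $-(t+u)/s=1$. This is a check on the computation, since $\mathbf 1$ and $\Pi$ come from different intermediate states. Adding $h_s$, $h_t$ and $h_u$ we find the tensor $H$ in (\ref{eq:H2}).

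It remains to consider other external multiplets. Every cut of the all-incoming amplitude $V^+V^+V^+V^-$ joins a row in the upper half of table~\ref{tab:trees} to a row in the lower half. They have no final state in common, so there is no divergence for either $\N=2$ or $\N=3$.

The all-incoming amplitude $V^+V^+V^+V^+$ violates $y$, so it has cuts only for $\N=2$. One side of the cut is the contact amplitude. The other is the first row of the table or its conjugate, of which only the term $-K$ contributes. The contact amplitude can be on either side, so $b_s$ is obtained from the tree (\ref{eq:contact}) by
\begin{equation}
\nabla_iC_{jkl}\to-\frac s2\big(K_{ij}^{pq}\nabla_kC_{lpq}+K_{kl}^{pq}\nabla_iC_{jpq}\big)=-\frac s2Z_{ij|kl}~.
\end{equation}
Bose symmetry gives the other channels:
\begin{equation}
\label{eq:bZ}
2(b_s+b_t+b_u)=\big(sZ_{ij|kl}+tZ_{ik|jl}+uZ_{il|jk}\big)\,F_1\cdot F_2~.
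\end{equation}

\subsection{Reconstructing the Heat Kernel Coefficient}

The divergence of $V^+V^+\to V^+V^+$ has three kinds of bosonic component. By (\ref{eq:match}) and the Ward identities they are $2H_{ij}^{kl}$ times
\begin{equation}
\label{eq:components}
\gamma\gamma\to\gamma\gamma:~s^2~,\qquad\gamma z^A\to\gamma z^C:~-su\,\delta^A_C~,\qquad z^Az^B\to z^Cz^D:~-su\,\delta^A_C\delta^B_D-st\,\delta^A_D\delta^B_C~.
\end{equation}
The signs are fixed because all elastic components agree at $t=0$. This list also covers $\N=4$, where $V$ splits into the $V^+$ and $V^-$ of $\N=3$ and the fourth index selects two of each. The operator with these vertices is
\begin{equation}
\label{eq:OH}
\cO_H=H_{ij}^{kl}\Big(\frac12\tau^i_k\cdot\tau^j_l+2\,\tau^i_k\cdot\sigma^j_l+\sigma^i_k\cdot\sigma^j_l-\frac12\,{\rm tr}\,\sigma^i_k\;{\rm tr}\,\sigma^j_l\Big)~,
\end{equation}
where the trace is over spacetime indices.

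Indeed, the first term equals $\frac12H_{ij}^{kl}(F^i\cdot F^j)(\bar F_k\cdot\bar F_l)$, whose four contractions give $2Hs^2$. The second has the unique $F\bar FP^2$ structure. Its forward amplitude is $2Hs^2$, because $\tau_{\mu\nu}$ and $\sigma_{\mu\nu}$ both have forward matrix element $2p_\mu p_\nu$. The last two terms give $H(s^2+u^2-t^2)=-2Hsu$ as the coefficient of $\delta^A_C\delta^B_D$.

The amplitude (\ref{eq:bZ}) and its conjugate correspond to
\begin{equation}
\label{eq:OZ}
\cO_Z=Z_{ij|kl}\Big(\frac12(F^i\cdot F^j)(P^k\cdot P^l)-2P^{i\mu}F^j_{\mu\rho}\,P^k_\nu F^{l\nu\rho}\Big)+{\rm c.c.}
\end{equation}
The first term gives the term proportional to $s$. The second gives the other two, because $p_3^\mu F_{1\mu\rho}\,p_{4\nu}F_2^{\nu\rho}=\frac t4F_1\cdot F_2$. This identity follows from momentum conservation, transversality, and the fact that the symmetric part of $F_{1\mu\rho}F_{2\nu}{}^\rho$ is $\frac14g_{\mu\nu}F_1\cdot F_2$. Thus $\cO=\cO_H+\cO_Z$, which completes the derivation of (\ref{eq:main}).

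\section{Discussion}
\label{sec:discussion}

We first gather the results and compare them with direct heat kernel computations. We then determine when the logarithmic correction is universal, and work out an example where it is not.

\subsection{The Heat Kernel Coefficient}

Table~\ref{tab:results} lists the coefficients in (\ref{eq:main}). The term $\cO_Z$ vanishes on symmetric moduli spaces, where $\nabla C=0$. It also vanishes when $F^i$ and $P^i$ point along one common direction in moduli space, since the two terms in (\ref{eq:OZ}) then cancel. We abbreviate
\begin{equation}
h(q)=H_{ij}^{kl}\,q^iq^j\bar q_k\bar q_l~.
\end{equation}

\begin{table}[t]
\centering
\def\arraystretch{1.4}
\begin{tabular}{|c|c|c|c|}
\hline
$\N$ & $a$ & $H$ & $Z$\\ \hline
$2$ & $\frac1{24}(n_V-n_H-11)$ & (\ref{eq:H2}) & (\ref{eq:H2})\\ \hline
$3$ & $0$ & (\ref{eq:H3}) & $0$\\ \hline
$4$ & $\frac12$ & (\ref{eq:H4}) & $0$\\ \hline
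$5,6,8$ & $\frac12(\N-3)$ & $0$ & $0$\\ \hline
\end{tabular}
\caption{The data that determine $a_4(x)$ on a stationary solution.}
\label{tab:results}
\end{table}

Suppose the scalars are constant and all field strengths are multiples of one Maxwell field. Let $F^i$ point along a unit vector $\hat q^i$ and carry a fraction $\eta$ of the stress tensor. Then $\cO_H=\frac12\eta^2h(\hat q)R_{\mu\nu}R^{\mu\nu}$, that is
\begin{equation}
\label{eq:c}
\cO_H=c\,(W^2-E_4)~,\qquad c=\frac14\eta^2h(\hat q)~.
\end{equation}
The embedding of~\cite{CL} has $\eta=0$, so $c=0$. For $\N=2$ with $C_{ijk}=0$ and $\eta=1$ we get $c=\frac1{12}(20+2n_V+n_H)$. Each spectator vector or hyper multiplet adds $\frac16$ or $\frac1{12}$, the free field values, which checks our normalization.

\subsection{Kaluza-Klein Black Holes}

Consider any cubic prepotential $d_{ijk}X^iX^jX^k/6X^0$. In special coordinates let $Y^i={\rm Im}\,z^i$ and $\mathcal V=\frac16d_{ijk}Y^iY^jY^k$. Up to a phase in $C$,
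\begin{equation}
e^{-\mathcal K}=8\mathcal V~,\qquad g_{i\bar\jmath}=-\frac14\frac{\partial^2\log\mathcal V}{\partial Y^i\partial Y^j}~,\qquad C_{ijk}=e^{\mathcal K}d_{ijk}~.
\end{equation}
On Kaluza-Klein solutions both $F^i$ and $P^i$ point along the unit vector $\hat q^i=2Y^i/\sqrt3$. Homogeneity of $\mathcal V$ gives
\begin{equation}
C_{ijk}\hat q^k=\frac{1}{\sqrt3}\big(3\hat q_i\hat q_j-g_{i\bar\jmath}\big)~,\qquad\hat q^l\nabla_lC_{ijk}=0~.
\end{equation}
In the second equation the term $2Y^l\partial_l\mathcal K=3i$ cancels three connection terms $Y^l\Gamma^m_{lj}=i\delta^m_j$.

The matrix $C_{ijk}\hat q^k$ thus has one eigenvalue $2/\sqrt3$ and $n_V-1$ eigenvalues $-1/\sqrt3$. Term by term, (\ref{eq:H2}) becomes
\begin{equation}
\label{eq:hKK}
h(\hat q)=\frac{20+2n_V+n_H}{3}-\frac{2(n_V+3)}{3}-\frac43+\frac{2(n_V+3)}{9}+\frac{n_V+15}{9}=\frac{17+n_V+n_H}{3}~.
\end{equation}

When the dilaton is constant we can use (\ref{eq:c}). The Kaluza-Klein field is shared equally among the four vectors of an STU truncation. Three of them lie in $\N=2$ vector multiplets and two in $\N=4$ vector multiplets, where $\hat q$ is real. So $\eta=\frac34$ and $\eta=\frac12$ respectively, and
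\begin{equation}
c_{\N=2}=\frac{3}{64}(17+n_V+n_H)~,\qquad c_{\N=4}=\frac{3}{32}(n+2)~,\qquad c_{\N=6,8}=0~.
\end{equation}
These agree with the values obtained in~\cite{CGLZ} from the fluctuation operators, which tests every term of $H$ that does not contain $\nabla C$. Their $\N=2$ computation was completed for the $ST(n)$ models, and they predicted $c\neq0$ in general. Equation (\ref{eq:hKK}) proves this for all $d_{ijk}$. It applies equally to Kaluza-Klein black holes with rotation and a running dilaton.

\subsection{Black Hole Entropy}

When all lengths are scaled together the logarithmic correction is $\frac12(C_{\rm local}+C_{\rm zm})\log A_H$. Here $C_{\rm local}$ is the integral of $a_4(x)$ over the Euclidean solution. The integer $C_{\rm zm}$ accounts for zero modes and the ensemble, and we take it over from~\cite{Sen12,CL}. The current $J^\mu$ is smooth and decays at least as $r^{-4}$, so it drops out. With $\chi$ the Euler characteristic,
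\begin{equation}
\label{eq:Clocal}
C_{\rm local}=-2a\chi+\frac{1}{16\pi^2}\int d^4x\,\sqrt g\,(\cO_H+\cO_Z)~.
\end{equation}

For $n=0$ the integral is absent and every black hole has the universal value $C_{\rm local}=-4a$. This includes the axion-dilaton black holes of pure $\N=4$ SUGRA and the general rotating black hole of $\N=8$ SUGRA with 56 charges~\cite{CC}.

For $n\geq1$, give a small charge to a Schwarzschild black hole of radius $r_H$. At first order $\sqrt2F^i_{\hat t\hat r}=q^i/r^2$, where the complex vector $q^i$ can be chosen freely by choosing the electric and magnetic charges. The metric and the scalars change only at second order. Hence $\cO=2h(q)/r^8$ at leading order, and with Euclidean period $4\pi r_H$ we find
\begin{equation}
\label{eq:weak}
C_{\rm local}=-4a+\frac{2h(q)}{5r_H^4}+O(q^6)~.
\end{equation}

For $\N=3,4$ the function $h(q)$ is positive for all $q\neq0$. For $\N=2$ its average over unit vectors is a positive multiple of $H_{ij}^{ij}$. Taking the trace of (\ref{eq:H2}) and completing the square,
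\begin{equation}
\begin{aligned}
H_{ij}^{ij}&=\frac{20+2n_V+n_H}{6}\,n_V(n_V+1)-(n_V+2)\,{\rm Tr}\,L+\frac32{\rm Tr}\,L^2+\frac12|\nabla C|^2\\
&=\frac{n_V}{6}\Big(n_V^2+18n_V+16+n_H(n_V+1)\Big)+\frac32{\rm Tr}\Big(L-\frac{n_V+2}{3}\Big)^2+\frac12|\nabla C|^2~.
\end{aligned}
\end{equation}
Since $L$ is Hermitian this is strictly positive, so at every point of moduli space some charges have $h(q)>0$. Therefore \emph{the logarithmic correction is independent of continuous parameters for all black holes if and only if there are no vector multiplets}. The same inequality shows that no prepotential makes $\N=2$ SUGRA with vector multiplets finite at one loop.

Extremal static black holes can be treated in their near horizon geometry AdS$_2\times S^2$. For radius $\ell$ its regularized volume is $-8\pi^2\ell^4$~\cite{Sen11} and $E_4=-8/\ell^4$. Writing $\sqrt2F^i_{\hat t\hat r}=q^i/\ell^2$, we find for any attractor
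\begin{equation}
C_{\rm local}=-4a-\frac{h(q)}{\ell^4}~.
\end{equation}
BPS attractors have $q=0$.

\subsection{Supersymmetric Saddles}

In the rest of the paper we take $\N=2$. Choose an orthonormal frame with time direction along the Killing vector. The fields are then described by spatial vectors $\mathbf e^i$ and $\mathbf p^i$, with components $\sqrt2F^i_{0m}$ and $P^i_m$. The spatial components of $\tau$ are $\delta_{mn}\,\mathbf e\cdot\bar{\mathbf e}-e_m\bar e_n-e_n\bar e_m$. In terms of $\Xi^i_k=\mathbf e^i\otimes\bar{\mathbf e}_k-\mathbf p^i\otimes\bar{\mathbf p}_k$ we obtain
\begin{equation}
\label{eq:stationary}
\begin{aligned}
\cO_H&=2H_{ij}^{kl}\Big[\Xi^i_k\cdot\Xi^j_l+2(\mathbf e^i\times\mathbf p^j)\cdot(\bar{\mathbf e}_k\times\bar{\mathbf p}_l)\Big]~,\\
\cO_Z&=Z_{ij|kl}\Big[(\mathbf p^i\cdot\mathbf e^j)(\mathbf p^k\cdot\mathbf e^l)-(\mathbf e^i\cdot\mathbf e^j)(\mathbf p^k\cdot\mathbf p^l)+(\mathbf p^i\times\mathbf e^j)\cdot(\mathbf p^k\times\mathbf e^l)\Big]+{\rm c.c.}
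\end{aligned}
\end{equation}

On a supersymmetric solution of the timelike class the gaugino variation imposes $\mathbf e^i=\omega\,\mathbf p^i$ and $\bar{\mathbf e}_i=\omega^{-1}\bar{\mathbf p}_i$, where $\omega$ is a phase set by the Killing spinor~\cite{MO}. The same relations hold for complex Euclidean saddles, with $\omega$ no longer a phase. Then $\Xi=0$ and the first two terms of $\cO_Z$ cancel. The cross products are antisymmetric in $i,j$, so they drop out as well. Both $\cO_H$ and $\cO_Z$ therefore vanish pointwise.

The local contribution to the index at finite temperature was computed in~\cite{AACS} with constant scalars. We see that it equals $-2a\chi$ also on the saddles of~\cite{BIMT} with arbitrary asymptotic moduli, and on their multi-center generalizations. This is consistent with the vanishing of full superspace integrals on such saddles~\cite{BBIM}.

\subsection{Rotating Black Holes with a Running Scalar}

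As an explicit non-extremal example we take the truncation to one vector multiplet with
\begin{equation}
\mathcal L=\frac12R-\frac{|\partial z|^2}{(z+\bar z)^2}-\frac12{\rm Re}\big[\bar z\,F_1^-\cdot F_1^-+\bar z^{-1}F_2^-\cdot F_2^-\big]~.
\end{equation}
Up to a phase, the field strength in the vector multiplet is $F=\sqrt{{\rm Re}\,z/2}\,(F_1^--F_2^-/\bar z)$. The host theory enters only through the constant $h=h(\hat q)$ in the direction of $z$. If $C_{ijk}=0$ then $h=\frac13(20+2n_V+n_H)$. If $z$ is the axion-dilaton of an $ST(n)$ model, then $C_{ijk}\hat q^k$ annihilates $\hat q$ and is unitary on the other $n_V-1$ directions. In that case $h=\frac13(23-n_V+n_H)$, which can have either sign.

The rotating solution with charges $Q_I=m\sinh2\delta_I$ is~\cite{CY,CCLP}
\begin{equation}
\begin{gathered}
ds^2=-\frac\Delta\Sigma(dt-b\sin^2\theta\,d\phi)^2+\Sigma\Big(\frac{dr^2}{\Delta}+d\theta^2\Big)+\frac{\sin^2\theta}{\Sigma}\big(b\,dt-(\rho_1\rho_2+b^2)d\phi\big)^2~,\\
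z=\frac{\zeta_1}{\zeta_2}~,\qquad A_1=\frac{Q_1\rho_2}{\Sigma}(dt-b\sin^2\theta\,d\phi)~,\qquad A_2=\frac{Q_2\rho_1}{\Sigma}(dt-b\sin^2\theta\,d\phi)~,
\end{gathered}
\end{equation}
where
\begin{equation}
\rho_I=r+2m\sinh^2\delta_I~,\quad\zeta_I=\rho_I+ib\cos\theta~,\quad\Delta=r^2-2mr+b^2~,\quad\Sigma=\rho_1\rho_2+b^2\cos^2\theta~.
\end{equation}
For $\delta_1=\delta_2$ this is the Kerr-Newman embedding of~\cite{CL}, and for $\delta_2=0$ it is the Kerr-Sen black hole~\cite{Sen92}.

Let $f=(\Delta-b^2\sin^2\theta)/\Sigma$. The two functions $\zeta_I$ have the same gradient $\nabla\zeta$, and $\nabla\zeta\cdot\nabla\zeta=f$. Up to a common sign, the combinations $\mathbf E+i\mathbf B$ of the two gauge fields are $Q_1\bar\zeta_2^2\nabla\zeta/(\Sigma^2\sqrt f)$ and $Q_2\bar\zeta_1^2\nabla\zeta/(\Sigma^2\sqrt f)$. Hence, up to phases,
\begin{equation}
\mathbf e=\frac{|Q_1\zeta_2-Q_2\zeta_1|}{2\sqrt{f\Sigma^3}}\,\nabla\zeta~,\qquad\mathbf p=\frac{\rho_1-\rho_2}{2\Sigma}\,\nabla\zeta~.
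\end{equation}
These vectors are parallel, so only the term $\Xi\cdot\Xi$ in (\ref{eq:stationary}) contributes. The identity
\begin{equation}
|Q_1\zeta_2-Q_2\zeta_1|^2-(\rho_1-\rho_2)^2f\Sigma=4m^2\sinh^2(\delta_1-\delta_2)\,\Sigma
\end{equation}
then gives
\begin{equation}
\cO_H=\frac{2h\,m^4\sinh^4(\delta_1-\delta_2)}{\Sigma^4}~,
\end{equation}
which extends to the ergoregion by analyticity.

To integrate, set $\rho=\frac12(\rho_1+\rho_2)$, $\nu=\frac12(\rho_1-\rho_2)$ and $\mu=\cos\theta$, so that $\Sigma=\rho^2-\nu^2+b^2\mu^2$. Let $\rho_H$ be the value of $\rho$ at the horizon $r=m+\sqrt{m^2-b^2}$. Since $\partial_\rho(\rho/\Sigma)+\partial_\mu(\mu/\Sigma)=-2\nu^2/\Sigma^2$, we have
\begin{equation}
\mathcal I\equiv\int_{\rho_H}^\infty\! d\rho\int_{-1}^1\frac{d\mu}{\Sigma^2}
=\frac{1}{\nu^2}\left[\frac{\rho_H}{b\sqrt{\rho_H^2-\nu^2}}\tan^{-1}\frac{b}{\sqrt{\rho_H^2-\nu^2}}-\frac{1}{\sqrt{b^2-\nu^2}}\tan^{-1}\frac{\sqrt{b^2-\nu^2}}{\rho_H}\right].
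\end{equation}
The volume element is $\Sigma\,dt_E\,d\rho\,d\mu\,d\phi$, and the integral of $\Sigma^{-3}$ is $\frac12\partial\mathcal I/\partial\nu^2$ at fixed $\rho_H$ and $b$. The final result is
\begin{equation}
C_{\rm local}=\frac{11-n_V+n_H}{6}+\frac{h\,m^4\sinh^4(\delta_1-\delta_2)}{8\pi T_H}\,\frac{\partial\mathcal I}{\partial\nu^2}~,\qquad T_H=\frac{\sqrt{m^2-b^2}}{2\pi(\rho_H^2-\nu^2+b^2)}~.
\end{equation}
For $b=0$ and small charges it reduces to (\ref{eq:weak}). The second term has the sign of $h$. When $h\neq0$ it vanishes on these non-extremal black holes only at $\delta_1=\delta_2$, which is precisely the embedding of~\cite{CL}.

\appendix
\section{Angular Averages}
\label{app}

On the cut, each uncut propagator is proportional to $1/x_r$ or $1/v_r$. One such factor with a constant numerator is a scalar triangle, and one from each side is a scalar box. By definition $\av{\cdots}$ vanishes on these terms. The averages are symmetric under $1\leftrightarrow2$.

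Reflection in the scattering plane conjugates $A$ and $B$, so any integrand may be replaced by its real part. From (\ref{eq:AB}), $|A|^2=v_1v_2$ and $|B|^2=x_1x_2$ we find
\begin{equation}
\label{eq:real}
\begin{gathered}
2w\,{\rm Re}\,A=w^2-1+v_1+v_2~,\qquad2w\,{\rm Re}\,B=w^2-1+x_1+x_2~,\\
2\,{\rm Re}\,(AB)=w^2-v_1v_2-x_1x_2~.
\end{gathered}
\end{equation}
Partial fractions then show that the following integrands contain only triangles and boxes:
\begin{equation}
\label{eq:zero}
\av{\frac{1}{\bar A}}=\av{\frac{1}{\bar B}}=\av{\frac{1}{\bar A\bar B}}=\av{\frac{A}{x_1x_2}}=0~.
\end{equation}

When the only pole is in $x_1$ or $v_1$ we first average over the azimuth around $\xi_1$. This replaces
\begin{equation}
\begin{gathered}
A^k\to w^kv_1^k~,\qquad v_2\to w^2v_1+(1-w^2)x_1~,\\
v_2^2\to w^4v_1^2+4w^2(1-w^2)v_1x_1+(1-w^2)^2x_1^2~.
\end{gathered}
\end{equation}
We then drop the pure pole and integrate $x_1$ uniformly over $[0,1]$. The result is the first line of (\ref{eq:averages}), together with
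\begin{equation}
\label{eq:ratios}
\begin{gathered}
\av{\frac{x_2}{x_1}}=\av{\frac{v_2}{v_1}}=-\av{\frac{v_2}{x_1}}=-\av{\frac{x_2}{v_1}}=2w^2-1~,\\
\av{\frac{v_2^2}{v_1}}=\frac{w^4}{2}+2w^2(1-w^2)-\frac32(1-w^2)^2~.
\end{gathered}
\end{equation}

Next write ${\rm Re}\,A^2=2({\rm Re}\,A)^2-v_1v_2$ and express (\ref{eq:real}) in the two variables that appear in the denominator. Using (\ref{eq:ratios}),
\begin{equation}
\av{\frac{A^2}{v_1v_2}}=\av{\frac{A^2}{x_1x_2}}=-\av{\frac{A^2}{x_1v_2}}=\frac{2(2w^2-1)+2}{2w^2}-1=1~.
\end{equation}
In particular $\av{A/\bar A}=1$. Similarly, ${\rm Re}\,A^3=4({\rm Re}\,A)^3-3v_1v_2\,{\rm Re}\,A$ gives
\begin{equation}
\av{\frac{A^2}{\bar A}}=\frac{1}{2w^3}\left(2\av{\frac{v_2^2}{v_1}}+3-12w^2(1-w^2)\right)-\frac{3w}{2}=\frac{3w}{2}-\frac1w~.
\end{equation}

Finally, $I_k=\av{A^{k+1}B/(\bar A\bar B)}$. Substituting $A=w-\bar B$ in one factor and then $B=w-\bar A$ yields the recursion
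\begin{equation}
I_k=w\,I_{k-1}-w\av{\frac{A^k}{\bar A}}+\av{A^k}~.
\end{equation}
It starts from $I_{-1}=\av{w/(\bar A\bar B)-1/\bar B}=0$. Hence $I_0=1$, $I_1=\frac12w$ and $I_2=1-\frac23w^2$.

\end{document}
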